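\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\GamL}{\Gamma L}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{Linear groups whose orbit sizes agree at one prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a finite vector space and $r$ a prime. We call a group $G\le GL(V)$ \emph{$r$-balanced} if the sizes of its orbits on nonzero vectors all have the same $r$-part. Thus $G$ is $\frac12$-transitive precisely when it is $r$-balanced for every $r$. We show that if an insoluble primitive group of order coprime to $|V|$ is $r$-balanced for a single prime $r$, then either the stabilizers of nonzero vectors are $r'$-groups, or the group is one of eleven examples. This extends the theorem of Liebeck, Praeger and Saxl on $\frac12$-transitive groups. It also follows that every prime dividing the order of an insoluble primitive coprime linear group divides the size of some orbit.
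\end{abstract}

\section{Introduction}

A subgroup $G$ of $GL(V)=GL_d(p)$ is \emph{$\frac12$-transitive} if its orbits on the set $V^\sharp$ of nonzero vectors have equal size. Such groups arise as point stabilizers in Wielandt's $\frac32$-transitive permutation groups. The soluble ones were found by Passman \cite{P1,P2}, and those of order divisible by $p$ by Giudici, Liebeck, Praeger, Saxl and Tiep \cite{GLPST}. Liebeck, Praeger and Saxl \cite[Theorem 1]{LPS} settled the remaining case: an insoluble $\frac12$-transitive $p'$-group is semiregular on $V^\sharp$, or is one of six groups with a normal subgroup $SL_2(5)$.

Equality of orbit sizes is a condition at all primes at once. In this paper we impose it at just one. For a prime $r$, say that $G$ is \emph{$r$-balanced} if the $r$-part $|G_v|_r$ is the same for all $v\in V^\sharp$, and \emph{$r$-semiregular} if this $r$-part is always 1.

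Some cases of this condition have been studied. For $r=p$ it says that all orbit sizes are coprime to $p$, and the primitive examples of order divisible by $p$ are given by \cite[Theorem 1]{GLPST}. For $r\ne p$, the extreme case in which every $G_v$ contains a Sylow $r$-subgroup of $G$ is treated for soluble groups in \cite[\S10]{MW}. Casolo \cite{Cas} treats it for arbitrary groups, assuming that the Sylow subgroup is central in $G_v$.

Our main result is the following. Primitive linear groups are understood to be irreducible.

\begin{theorem}\label{main}
Let $G\le GL(V)=GL_d(p)$ ($p$ prime) be an insoluble primitive $p'$-group, and let $r$ be a prime. Then $G$ is $r$-balanced if and only if one of the following holds:
\begin{itemize}
\item[(i)] $G$ is $r$-semiregular;
\item[(ii)] $p^d$, $r$ and $G$ are as in Table \ref{ex}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The groups in Theorem \ref{main}(ii)}\label{ex}
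\[
\begin{array}{|l|l|l|l|l|}
\hline
p^d&r&G&|G|&|G_v|_r\\ \hline
11^2&5&Z\circ SL_2(5)&600&5\\
19^2&3&Z\circ SL_2(5)&360,\ 1080&3\\
29^2&2&Z\circ SL_2(5)&240,\ 1680&2\\
13^4&2&(Z\circ SL_2(5)).2&3360,\ 10080&2\\
7^4&2&Z\circ Sp_4(3)&51840,\ 155520&8\\
7^4&3&Z\circ 2^{1+4}_-.A_5,\ \ Z\circ 2^{1+4}_-.S_5&5760,\ 11520&3\\ \hline
\end{array}
\]
\end{table}

\noindent{\bf Remarks } 1. In the table $Z$ is a group of scalars. In the fourth row these are scalars of $\F_{169}$, and $G\le\GamL_2(169)$ is generated by $Z\circ SL_2(5)$ and a semilinear involution.

\medskip\noindent
2. Theorem \ref{main} contains \cite[Theorem 1]{LPS}. An insoluble $\frac12$-transitive $p'$-group which is not semiregular is primitive, by results of Wielandt and Passman (see \cite[\S2]{LPS}), and we may take for $r$ any prime dividing $|G_v|$. The group of order 10080 and the four groups with $p=7$ are not $\frac12$-transitive. The other six are the groups of \cite{LPS}.

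\medskip\noindent
3. The proof depends on the classification of finite simple groups through the results quoted, but needs no new machine computation. The main new step is Proposition \ref{tensor}, which uses the base size theorem of Halasi and Podoski to reduce tensor products to a question about subgroups of $P\GamL_2(q)$. Restriction to subspaces, and divisibility arguments for normal 2-subgroups, go back to Passman. Tensors of small rank are used in \cite{GLPST,HP}.

\medskip
Our first consequence is a coprime counterpart of \cite[Theorem 1]{GLPST}.

\begin{cor}\label{divides}
If $G\le GL_d(p)$ is an insoluble primitive $p'$-group, then every prime divisor of $|G|$ divides the size of some $G$-orbit on vectors.
\end{cor}

Primitivity cannot be replaced by irreducibility in either result.

\begin{proposition}\label{wreath}
For each odd prime $r$ there are infinitely many primes $p$ for which $GL_{2r-1}(p)$ has an insoluble irreducible $p'$-subgroup of order divisible by $r$ with all orbit sizes coprime to $r$.
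\end{proposition}

We do not classify the imprimitive $r$-balanced groups, nor the soluble ones. For soluble primitive groups outside $\GamL_1(p^d)$ this is a finite problem, since Holt and Yang \cite{HY} have determined those with no regular orbit.

Theorem \ref{main} is proved in Section \ref{proof}, and the other two results in Section \ref{last}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminaries}

For a subspace $Y$ we write $G_Y$ for its stabilizer and $G_Y^Y$ for the group induced on it. If $G\le\GamL_n(q)$, then $\bar G$ is the image of $G$ in $P\GamL_n(q)$, and a \emph{point} is a 1-space over $\F_q$. Elements inducing a nontrivial field automorphism are called \emph{non-linear}. Subgroups, classes and characters of small simple groups are taken from \cite{Atlas}.

We shall use two results on coprime linear groups.

\begin{prop}[{\cite[Theorem 1.1]{HP}}]\label{base}
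If $X\le GL_d(p)$ is a $p'$-group, then there are vectors $v,w$ with $X_v\cap X_w=1$.
\end{prop}

\begin{prop}[{\cite{Good}, \cite[Theorem 2.2]{KP}; see \cite[Table 2]{HP}}]\label{kp}
Let $X\le GL(U)$ be a $p'$-group with a quasisimple normal subgroup $R$ which is irreducible over $\F_p$. Let ${\rm End}_R(U)=\F_q$, and suppose that $n=\dim_{\F_q}U\ge3$. If $X$ has no regular orbit on $U$, then one of the following holds:
\begin{itemize}
\item[(a)] $R=A_t$ with $5\le t<p$, and $U$ is the deleted permutation module;
\item[(b)] $R=2.\Omega_8^+(2)$ and $n=8$;
\item[(c)] $R,n,q$ are as in Table \ref{kptab}, and some $|X_u|$ divides $c$.
\end{itemize}
\end{prop}

\begin{table}[ht]
\caption{The groups in Proposition \ref{kp}(c)}\label{kptab}
\[
\begin{array}{|l|l|l|l|l|}
\hline
R&n&q&c&\mu\\ \hline
A_5&3&11&2&\\
2.A_6&4&7&3&\\
2.A_7&4&11&3&\\
L_2(7)&3&11,25&2,2&4\\
3.A_6&3&19,31&2,2&4\\
U_3(3)&6&5&6&4\\
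U_3(3)&7&5&2&8\\
U_4(2)&5&7,13,19&24,4,2&144\\
U_4(2)&6&7,11,13&12,4,2&72\\
Sp_4(3)&4&7,13,19,31,37&72,18,9,3,2&216\\
6.U_4(3)&6&13,19,31,37&48,12,4,2&2^63^4\\
U_5(2)&10&7&4&64\\
Sp_6(2)&7&11,13,17,19&8,4,2,2&32\\
2.J_2&6&11&6&32\\ \hline
\end{array}
\]
\end{table}

We make no use of the list in \cite{KP} for $n=2$, or of its values of $q$ in case (b), which were corrected by L\"ubeck \cite{Lub}.

We have added the last column of the table. It means that for $r=2,3$ a subgroup of $R$ of order $\mu_r$ fixes a nonzero vector. In most rows this holds because some $R$-orbit on $U^\sharp$ has size with $r$-part at most $(|U|-1)_r$. For the others, the following subgroups fix nonzero vectors:
\[
C_4<L_2(7),\quad A_6<U_4(2)\ (n=6),\quad 3^{1+2}.Q_8<Sp_4(3),\quad U_4(2)<6.U_4(3).
\]
The last three lie in parabolic subgroups of the reflection groups $W(E_6)$, $G_{32}$ and $G_{34}$. In case (a) a four-group fixes a nonzero vector, and in case (b) a subgroup $Sp_6(2)$ fixes a root of $E_8$. So \emph{except in the first three rows of Table \ref{kptab}, the group $R$ in (a)--(c) has a subgroup of order $4$ fixing a nonzero vector.}

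Call a nonzero vector $v$ of a subspace $Y$ \emph{anchored} in $Y$ if $G_v\le G_Y$.

\begin{lem}\label{basic}
Let $G\le GL(V)$ be $r$-balanced, with $|G_v|_r=r^a>1$ for $v\in V^\sharp$.
\begin{itemize}
\item[(i)] $|G|_r/r^a$ divides $|V|-1$.
\item[(ii)] If $Q\le G$ has order $r^a$ and $C_V(Q)\ne0$, then the Sylow $r$-subgroups of $N_G(Q)/Q$ are cyclic or generalized quaternion.
\item[(iii)] If $v$ is anchored in $Y$ and $X=G_Y^Y$, then $|X_y|_r\le|X_v|_r$ for all $y\in Y^\sharp$.
\item[(iv)] If $G$ is a primitive $p'$-group, then its elements of order $r$ generate an irreducible subgroup.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. In (ii) the Sylow subgroups act semiregularly on $C_V(Q)^\sharp$. For (iii), let $C$ be the kernel of $G_Y$ on $Y$. Then $|X_y|_r|C|_r\le r^a=|X_v|_r|C|_r$. In (iv), $V$ is homogeneous for the subgroup in question. If it were reducible, Proposition \ref{base} would give a regular orbit of that subgroup, and so a vector whose stabilizer in $G$ has no element of order $r$.
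\end{proof}

If $G\le\GamL_n(q)$ is as in Lemma \ref{basic}, then every point is fixed by an element of order $r$ in $\bar G$. We often contradict this by adding up proportions of points, using three facts. A subspace of codimension $c$ contains a proportion less than $q^{-c}$. A linear element of order $r$ has at most $r$ eigenspaces. A non-linear element of order $r$ is conjugate to a field automorphism, so $q=q_0^r$ and it fixes $(q_0^n-1)/(q_0-1)$ points, a proportion less than $2q^{-(n-1)(1-1/r)}$.

\begin{prop}\label{dim2}
Let $G\le\GamL_2(q)$ be a $p'$-group with a normal subgroup $R=SL_2(5)$. Then $G$ is $r$-balanced and not $r$-semiregular if and only if it is in one of the first four rows of Table \ref{ex}.
\end{prop}

\begin{proof}
Here $p\ge7$, $\sqrt5\in\F_q$, and $G\cap GL_2(q)=ZR$ with $Z$ scalar. The orbits of $\bar R=A_5$ on points are regular, except for one of size 30, 20 or 12 when $q-1$ is divisible by 4, 3 or 5 respectively. Call the points in the orbit of size 30 \emph{special}. Suppose that $|G_v|_r=r^a>1$ for all $v\ne0$.

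If $\bar G$ has no non-linear element of order $r$, then the points form one of the three short orbits. So $(q,r)=(29,2)$, $(19,3)$ or $(11,5)$. Since $R$ is semiregular on vectors, it is necessary and sufficient that $|Z|$ be divisible by 4, 3 or 5 respectively. This gives the first three rows.

Now let $\bar G$ have a non-linear element of order $r$, so $q=q_0^r$. If $r$ is odd then $\sqrt5\in\F_{q_0}$, so $q_0\ge11$. Counting points gives $q+1\le20+60(q_0+1)$, which is false. Thus $r=2$. There are 16 non-linear involutions in $\bar G$ if $\sqrt5\in\F_{q_0}$, and otherwise 10. Hence $q+1\le30+16(q_0+1)$ or $q+1\le30+10(q_0+1)$ respectively, and $q_0=p\in\{7,11,13\}$.

A non-linear involution of $\bar G$ has either 0 or $e=(|Z|,p+1)$ preimages in $G$ that are involutions. On any point that it fixes, each of these fixes $p-1$ nonzero vectors. Also, if 4 divides $|Z|$, then every vector in a special point is fixed by a linear involution.

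Let $p=7$, so $\bar G=S_5$. The 20 non-special points have stabilizers of order 6. Thus $a=1$ and $3e\cdot6\ge48$, so 4 divides $|Z|$. The transpositions have $10\cdot8>3\cdot20$ fixed points in all, so one of them fixes a special point. Some vector in that point then has stabilizer of order divisible by 4, a contradiction.

Let $p=11$, so $\bar G=A_5\times\langle\sigma\rangle$, with orbits of sizes $12,20,30,60$. The first consists of the fixed points of $\sigma$ and has stabilizer $C_{10}$. Hence $a=1$ and $e=12$. To cover the orbit of size 60, the other 15 non-linear involutions must also lift to involutions. They have $15\cdot12>3\cdot20+60$ fixed points in all, so one fixes a special point, and we have the same contradiction.

Finally let $p=13$. As $170=30+10\cdot14$, each point is fixed by exactly one involution of $\bar G=S_5$. Therefore $e=14$, 4 divides $|Z|$, and $a=1$. If 8 divides $|Z|$, then the stabilizer of a special point, of order 4 in $\bar G$, fixes one of the odd number of $Z$-orbits on the nonzero vectors of that point. This gives $a\ge2$. So $|Z|=28$ or 84. Two semilinear involutions with the same image in $S_5$ differ by a scalar of norm 1, which lies in $Z$, so $Z$ and $R$ determine $G$. For $|Z|=28$ we get the $\frac12$-transitive group of order 3360 in \cite{LPS}. For $|Z|=84$ we get its direct product with a scalar group of order 3. Both are 2-balanced with $a=1$.
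\end{proof}

\subsection{Tensor products}

\begin{lem}\label{pgl}
Let $q$ be a power of an odd prime $p$, let $L=PGL_2(q)$, and let $A,B$ be $p'$-subgroups of $P\GamL_2(q)$. For $x\in L$ put $D_x=A\cap B^x$.
\begin{itemize}
\item[(i)] If $r$ is odd and $(q,r)\ne(5,3)$, then some $D_x$ is an $r'$-group.
\item[(ii)] Some $D_x$ has $|D_x|_2\le2$, or $|D_x|_2\le4$ if $q=3$.
\item[(iii)] Suppose that $|A\cap L|$ divides $2s$, where $s$ is an odd prime dividing $q-1$, and that the involutions of $A\cap L$ fix points. Then some $D_x$ has odd order.
\end{itemize}
\end{lem}

\begin{proof}
By Dickson's list of subgroups of $L$, every $p'$-subgroup of $P\GamL_2(q)$ lies in a $p'$-subgroup $C$ of one of two kinds. Either $C$ centralizes an involution of $L$, and we call it \emph{toral}; or $p\ge5$ and $C\cap L$ is $A_4$, $S_4$ or $A_5$, and we call it \emph{polyhedral}. We may assume that $B$, and in (i) and (ii) also $A$, is of one of these kinds.

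Suppose that $q=q_0^2$. Call a cyclic group of order 4 \emph{twisted} if it meets $L$ in a group of order 2. A toral group has at most $2q_0$ non-linear involutions. A polyhedral group has at most 10 non-linear involutions and 3 twisted subgroups, these bounds becoming 16 and 15 if it contains $A_5$. The centralizer in $L$ of a non-linear involution is $PGL_2(q_0)$. That of a twisted subgroup lies in a dihedral group of order $2(q_0\pm1)$.

\smallskip\noindent
{\bf Both groups toral.} The case $q=3$ is clear, so let $q>3$. Regard $L$ as $SO_3(q)$. Its involutions correspond to the nonsingular points $\langle t\rangle$, and the class is determined by the square class of $(t,t)$. Let $A$ and $B$ fix $\langle t\rangle$ and $\langle u\rangle$, and put $j(t,u)=(t,u)^2/((t,t)(u,u))$.

For $c\ne0,1$ choose $w\perp t$ with $(w,w)=(t,t)(c^{-1}-1)$. Then $j(t,t+w)=c$ and $(t+w,t+w)=(t,t)/c$. So after conjugating $B$ we may assume that $j(t,u)$ is a primitive element of $\F_q$ or the square of one. It then generates $\F_q$, so $A\cap B\le L$. As $j(t,u)\ne0,1$, the group $A\cap B$ acts as $\pm1$ on the nondegenerate plane $\langle t,u\rangle$, and so has order at most 2. This proves (i) and (ii) in this case.

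\smallskip\noindent
{\bf Part (i), with $A$ polyhedral.} Each of $A\cap L$ and $B\cap L$ has at most 10 subgroups of order $r$, and their normalizers in $L$ have order at most $2(q+1)$. So $r$ divides $|D_x\cap L|$ for at most $200(q+1)$ elements $x$. Non-linear elements of order $r$ occur only if $q=q_0^r\ge125$, and they account for at most $60\cdot2(q+1)\cdot|PGL_2(q_0)|<120q(q+1)$ more. For $q\ge17$ the total is less than $|L|=q^3-q$.

For $q=7,13$ there is no $A_5$, and 200 can be replaced by 32. For $q=11$ it can be replaced by 80, unless $r=3$ and $A\cong B\cong A_5$. In that case choose $B^x\ne A$ sharing a subgroup of order 5 with $A$. Then $|D_x|$ divides 10.

\smallskip\noindent
{\bf Part (ii), with $A$ polyhedral.} A subgroup of order 4 lies in $L$, or contains a non-linear involution, or is twisted.

Suppose that $B$ centralizes an involution $u\in L$. A subgroup of $L$ of order 4 which centralizes $u^x$ contains it. So the number of conjugates $u^x$ with $|C_A(u^x)|_2\ge4$ is at most
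\[
9+10q+3(q_0+2),\qquad\text{or}\qquad 15+16q+15(q_0+2)\ \text{ if }A_5\le A,
\]
where the last two terms occur only for square $q$. This is less than $q(q-1)/2\le|u^L|$.

Suppose that $B$ is polyhedral. If $q=5$ or 7, two distinct subgroups $S_4$ sharing a subgroup of order 3 meet in a group of order dividing 6. If $q\ge11$, then counting pairs of subgroups of each type shows that $|D_x|_2\ge4$ for at most
\[
5^2\cdot24+3^2\cdot2(q+1)+16^2(q_0^3-q_0)+15^2\cdot4(q_0+1)
\]
elements $x$. Again the last two terms occur only for square $q$, and for $q=25$ we may replace $16,15$ by $10,3$. The total is less than $q^3-q$.

\smallskip\noindent
{\bf Part (iii).} Point stabilizers in $B\cap L$ are cyclic, so at most $(q+1)/2$ involutions of $B\cap L$ fix points. Their centralizers in $L$ have order $2(q-1)$. Hence $|D_x\cap L|$ is even for a proportion at most $s/q$ of the elements $x$. If $q=q_0^2$, then $2s\le q_0+1$ and $q_0\ge5$. Non-linear involutions then account for a further proportion at most $2s\max(16,2q_0)/(q_0(q+1))$. The sum is less than 1.
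\end{proof}

Let $V=U\otimes W$ over $\F_q$, with both factors of dimension at least 2, and let $X\le\GamL(V)$ preserve the decomposition and each factor. Write $X^U$ for the group of all semilinear maps $g$ of $U$ such that $g\otimes h\in X$ for some $h$, and define $X^W$ similarly. These groups contain the scalars, and they are $p'$-groups if $X$ is.

A tensor $v$ of rank 2 lies in $Y=U'\otimes W'$ for unique 2-spaces $U'$ and $W'$, so it is anchored in $Y$. Let $A$ and $B$ be the projective groups induced on $U'$ and $W'$ by their stabilizers in $X^U$ and $X^W$. The points of rank 2 in $Y$ correspond to the projectivities between the lines $U'$ and $W'$, and so to the elements $x\in PGL_2(q)$. The group induced by $X_v$ on $Y$ then embeds in $D_x$.

\begin{prop}\label{tensor}
With this notation, let $p$ be odd and let $X$ be a $p'$-group.
\begin{itemize}
\item[(i)] Some $v$ of rank $2$ has $|X_v|_2\le2$, or $|X_v|_2\le4$ if $q=3$.
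\item[(ii)] Let $r$ be odd. Suppose that $|X_v|_r=r^b>1$ for all $v$ of rank $2$, and that $|X_y|_r\le r^b$ for all $y\in V^\sharp$. Then $(q,r,b)=(5,3,1)$. Moreover one factor, say $W$, has dimension $2$, and $X$ contains an element $1\otimes h$ of order $3$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{base} we can choose 2-spaces $U'$ and $W'$ whose pointwise stabilizers in $X^U$ and $X^W$ are trivial. Then $X_Y$ is faithful on $Y$, so $X_v$ embeds in $D_x$. Lemma \ref{pgl} gives (i), and shows in (ii) that $(q,r,b)=(5,3,1)$.

In that case $X$ cannot contain elements $g\otimes1$ and $1\otimes h$ of order 3 which both fix nonzero vectors. Say that no such $1\otimes h$ does. Keep $U'$, but let $W'$ be any 2-space of $W$. The kernel of $X_Y$ on $Y$ consists of elements $1\otimes h$, so it is a $3'$-group. Hence each of the 120 points of rank 2 in $Y$ is fixed by a subgroup of order 3 in the induced group $S\le A\times B$.

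Such a subgroup fixes at most 6 of these points, and none if it lies in $A$ or $B$. So $S$ has at least 20 subgroups of order 3 lying in neither. A $5'$-subgroup of $PGL_2(5)\cong S_5$ has at most one subgroup of order 3, unless it is $A_4$ or $S_4$. It follows that both $A$ and $B$ contain $A_4$, and that 9 divides $|S|$.

Now $A_4$ is transitive on the points of $W'$, and $W'$ was arbitrary. So $X^W$ is transitive on $W^\sharp$. By Hering's theorem \cite[Appendix 1]{Lie}, a transitive $5'$-subgroup of $GL_e(5)$ with $e\ge3$ is metacyclic. Hence $\dim W=2$. Since 9 divides $|S|$, the required element $1\otimes h$ exists.
\end{proof}

\subsection{Reduction to an irreducible normal subgroup}

We now begin the proof of Theorem \ref{main}. Let $G$ be an insoluble primitive $p'$-group with $|G_v|_r=r^a>1$ for all $v\in V^\sharp$. Then $p$ is odd.

Let $K=\F_q$ be a maximal subfield of ${\rm End}(V)$ normalized by $G$. Put $n=\dim_KV$, $G_0=G\cap GL_n(q)$ and $Z=G\cap K^*$. As usual (see \cite[\S12]{GLPST}), $G_0$ is absolutely irreducible, and its abelian subgroups that are normal in $G$ are scalar. Therefore $F^*(G_0)$ is a central product of $Z$ and normal subgroups $M$ of $G$, which we call \emph{factors}, of the following two kinds.
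\begin{itemize}
\item[(Q)] $M=R_1\cdots R_\ell$, where the $R_i$ are components permuted transitively by $G$.
\item[(E)] $M$ is an $s$-group, and $G$ acts irreducibly on $M/Z(M)\cong\F_s^{2m}$. For odd $s$, $M$ is extraspecial of exponent $s$. For $s=2$, $M=4\circ2^{1+2m}$ (\emph{type $0$}) if $G$ contains a scalar of order 4, and otherwise $M=2^{1+2m}_\pm$ (\emph{type $\pm$}).
\end{itemize}
Call $M$ \emph{active} if $G/C_G(M)$ is insoluble. Some factor is active. If $p=3$, then every non-abelian composition factor of $G$ is a Suzuki group $Sz(2^e)$. A primitive prime divisor of $2^{4e}-1$ then shows that
\begin{equation}\label{p3}
\text{an active factor of kind (E) with $s=2$ and $p=3$ has $m\ge6$.}
\end{equation}

Given a factor $M$, let $U$ be an irreducible $\F_pM$-submodule of $V$, and put $F={\rm End}_M(U)\subseteq K$. Then $V=U\otimes_FW$, and $G$ preserves this decomposition. Below, ``irreducible'' means irreducible over $\F_p$. Thus $M$ is irreducible precisely when $\dim W=1$, and then $F=K$.

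Our aim in this subsection is to reduce to the following situation.

\medskip\noindent
{\bf Hypothesis (H).} $G$ is a $p'$-group with $|G_v|_r=r^a>1$ for all $v\in V^\sharp$, and $G$ has an irreducible normal subgroup $M$ of kind (Q) or (E) with $G/C_G(M)$ insoluble.

\begin{lem}\label{redodd}
Let $r$ be odd. Then $G$ satisfies (H), or some group in characteristic $5$ satisfies (H).
\end{lem}

\begin{proof}
Suppose that an active factor $M$ is reducible. By Proposition \ref{tensor}(ii), $(|F|,r,a)=(5,3,1)$. As $G^U$ is an insoluble $5'$-group, $\dim U\ge3$. Hence $\dim W=2$ and $G$ contains an element $1\otimes h$ of order 3.

Let $N$ be the group of elements $g\otimes1$ in $G$. Elements of order 3 in $GL_2(5)$ fix no point, so $N$ contains the Sylow 3-subgroups of every $G_{u\otimes w}$. Thus $N$ is 3-balanced on $U$ with $a=1$. Since $|G^W|_3=3$ and $1\otimes h\in G$, the index of $N$ in $G^U$ is coprime to 3. So $G^U$ satisfies (H), after adjoining the scalars of order 4 to $M$ if $s=2$.
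\end{proof}

\begin{lem}\label{oddfactor}
If $r=2$, then every factor $M$ of kind (E) with $s$ odd is irreducible.
\end{lem}

\begin{proof}
Suppose that $\dim W\ge2$. By Lemma \ref{basic}(iv), some involution $t\in G$ does not centralize $M$. It preserves a maximal isotropic subspace of $M/Z(M)$, and so normalizes a maximal abelian subgroup $T$ of $M$. The space $U$ is a sum of $s^m$ distinct eigenspaces of $T$, each of dimension 1 over $F$. If $t$ is $F$-linear, it interchanges two of them. In any case we can choose a $t$-invariant sum $U'$ of two of them, and a $t$-invariant 2-space $W'$ of $W$, such that $t$ acts on $Y=U'\otimes W'$ nontrivially and with a nonzero fixed vector.

The stabilizer of $U'$ in $M$ is $T$, so its stabilizer in $G^U$ normalizes $T$. In a suitable basis of eigenvectors, $M$ consists of monomial matrices whose nonzero entries are $s$th roots of unity. Up to a scalar, the same holds for every linear map normalizing both $M$ and $T$. So the group $A$ induced on $U'$ satisfies the hypothesis of Lemma \ref{pgl}(iii). This gives an anchored vector whose stabilizer in $G_Y^Y$ has odd order, contrary to Lemma \ref{basic}(iii).
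\end{proof}

\begin{lem}\label{redeven}
If $r=2$, then $G$ satisfies (H), or $n=2$ and $SL_2(5)\triangleleft G$.
\end{lem}

\begin{proof}
Suppose that an active factor $M$ is reducible. By Proposition \ref{tensor}(i), $a=1$, or $p=3$ and $a\le2$.

\smallskip\noindent
{\bf Step 1: $M$ is of kind (Q), $p\ge5$ and $a=1$.}
If $M$ is of kind (E), then $s=2$ by Lemma \ref{oddfactor}. A subgroup of $M$ of order $2^m$, or $2^{m-1}$ in type $-$, fixes a nonzero vector. By \eqref{p3} we have $a=1$ and $M=2^{1+4}_-$. Let $x\in M$ be a non-central involution. It has 10 conjugates, and $G$ induces at least $A_5$ on $M/Z(M)$. So $C_M(x)/\langle x\rangle\cong Q_8$ is normal in $C_G(x)/\langle x\rangle$, with index divisible by 4. This contradicts Lemma \ref{basic}(ii).

Suppose that $M$ is of kind (Q) and $p=3$. If $R_1=2.Sz(8)$, then $R_1$ has an elementary abelian subgroup of order 16, so $a\ge3$. Otherwise $R_1$ is a Suzuki group. Its Sylow 2-subgroup $P$ has exponent 4, and some central subgroup $Q$ of order 4 fixes a nonzero vector. As $|P/Q|\ge16$, Lemma \ref{basic}(ii) again gives $a\ge3$. Both cases are impossible.

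\smallskip\noindent
{\bf Step 2: $F^*(G_0)=ZR$ with $R=R_1$.}
Otherwise $R$ commutes with a group $X$ which is another component or, by Lemma \ref{oddfactor}, a factor of kind (E) with $s=2$. In the latter case $X\ne D_8$, so $X$ contains a subgroup $Q_8$ with centre $\langle-1\rangle$. Every component either contains such a $Q_8$ or has a non-scalar involution.

If $R$ and $X$ both have non-scalar involutions, or both contain such a $Q_8$, then a four-group in $RX$ fixes a nonzero vector, contrary to $a=1$. So we may assume that the component $R$ has a non-scalar involution $x$, and that $X$ contains such a $Q_8$. Lemma \ref{basic}(ii) with $Q=\langle x\rangle$ shows that $\langle x,-1\rangle$ is a Sylow 2-subgroup of $C_R(x)$. Hence the Sylow 2-subgroups of $R$ are dihedral or semidihedral. By Thompson's transfer lemma $x$ is conjugate to $-1$, which is absurd.

\smallskip\noindent
{\bf Step 3: conclusion.}
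Put $\delta=\dim_FU$. If $\delta=2$, then $R=SL_2(5)$ and $G_0=ZR$, so $n=2$. Assume that $\delta\ge3$, and let $\iota$ be the number of elements of order at most 2 in the projective group $\overline{G^U}$. By Step 2, each coset of $\bar G_0$ in $\bar G$ maps injectively into this group.

Let $t\in G_0$ be a non-scalar involution. It does not centralize $R$, so by Glauberman's $Z^*$-theorem it has a conjugate $t'$ with $tt'$ of even order. As $a=1$, we have $C_V(t)\cap C_V(t')=0$, so $\dim C_V(t)\le n/2$. There are at most $2\iota$ such $t$. If $q=q_0^2$, there are also at most $\iota$ non-linear involutions in $\bar G$, each fixing a proportion $(q_0+1)/(q_0^n+1)$ of the points.

Put $y=|V|^{1/(2\delta)}$. Then $y\ge|F|\ge5$ and $y\ge q^{1/2}$. Counting points gives $y^\delta\le\iota(y+3)$, whence
\[
\iota\ge\tfrac58|F|^{\delta-1}.
\]
If $G^U$ has a regular orbit, then $|\overline{G^U}|<\frac54|F|^{\delta-1}$. In an insoluble group at most $\frac4{15}$ of the elements satisfy $x^2=1$ \cite{Pot}, so we have a contradiction. Otherwise, as $a=1$, we are in one of the first three rows of Table \ref{kptab}. There $\iota\le26$, $112$, $232$ respectively, which is again too small.
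\end{proof}

From now on we assume (H), with $K=\F_q={\rm End}_M(V)$ and $n,G_0,Z$ defined as before.

\subsection{Normal subgroups of extraspecial type}

Let $M=E$ be of kind (E). Write $\bar E=E/Z(E)$, and let $H$ be the insoluble irreducible group induced by $G$ on $\bar E$. Then $n=s^m$, and $K$ is generated over $\F_p$ by a primitive $|Z(E)|$th root of unity. The group $\bar G_0/\bar E$ embeds in $Sp_{2m}(s)$, and in $O^\pm_{2m}(2)$ for type $\pm$. So $|\bar G_0|<s^{2m^2+3m}$.

Let $\chi$ be the Brauer character of $V$. Since ${\rm End}_K(V)$ has a basis indexed by $\bar E$, we have $|\chi(g)|^2\le|C_{\bar E}(g)|$ for $g\in G_0$. Say that $g\in\bar G_0$ of order $r\ne s$ has \emph{parameter} $k$ if $\dim[\bar E,g]=2k$. Its eigenspaces then have codimension at least
\begin{equation}\label{codim}
n(1-1/r)(1-s^{-k}).
\end{equation}

For $0\le j\le m$, with $j\ge1$ in type $-$, choose an elementary abelian subgroup $T\le E$ of order $s^{m-j}$ with $T\cap Z(E)=1$. Put $Y=C_V(T)$ and $X=G_Y^Y$. We refer to this as \emph{level $j$}. The space $Y$ has dimension $s^j$, and $X$ normalizes $C_E(T)/T$, a group of the same type as $E$ with $j$ in place of $m$.

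Call $v\in Y^\sharp$ \emph{generic} if $E_v=T$. Generic vectors are anchored, and any vector whose stabilizer in $X$ is an $s'$-group is generic. If $v$ is generic and $r\ne s$, then by coprime action
\begin{equation}\label{levi}
\text{a Sylow $r$-subgroup of $(G_0)_v$ embeds in $GL_{m-j}(s)\times Sp_{2j}(s)$.}
\end{equation}

\begin{lem}\label{sodd}
We have $s=2$.
\end{lem}

\begin{proof}
Suppose that $s$ is odd. Then $q\ge2s+1$ and $(s,m)\ne(3,1)$. If $(s,m)=(5,1)$ or $(3,2)$, then $p\ge7$.

\smallskip\noindent
{\bf Case $r=s$.} The nontrivial elements of $E$ fix at most $s^{2m+1}q^{n/s}<q^n$ vectors, so $E$ has a regular orbit. By Lemma \ref{basic}(i), $s^{2m+1}$ divides $q^n-1$. Hence $s^{m+1}$ divides $q-1$, and $q>2s^{m+1}$.

At level 1, the group $\bar X$ has at most $(s^4-1)/(s-1)$ subgroups of order $s$, all linear. If $s=3$, they fix at most $40(q+2)<q^2+q+1$ points. If $s\ge5$, their eigenspaces have dimension less than $1+\sqrt s$, so they fix a proportion at most $\frac54s^4q^{-2}<1$. Thus some generic vector has an $s'$-stabilizer in $X$. But $C_E(T)/T$ has elements of order $s$ with nonzero fixed vectors, contrary to Lemma \ref{basic}(iii).

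\smallskip\noindent
{\bf Case $r\ne s$.} Non-linear elements of order $r$ occur only if $q\ne p$. They fix a proportion less than $2s^{2m^2+3m}q^{-(n-1)/2}$ of the points. This is below $\frac1{10}$, because $q\ge361$, $169$, $121$ for $(s,m)=(5,1)$, $(7,1)$, $(3,2)$ respectively, and $q\ge25$ in general.

For linear elements, \eqref{codim} gives the following upper bounds. Each is a count of subgroups of order $r$ in $s^{2m}.Sp_{2m}(s)$, multiplied by a bound for the proportion of points that one of them fixes.
\[
\begin{array}{l|l}
m=1,\ r=2&2s^2q^{-(s-1)/2}\\
m=1,\ r\text{ odd}&\frac12rs^3(s+1)\,q^{-\lceil(s-1)(1-1/r)\rceil}\\
m\ge2,\ s\ge5&2s^{2m^2+3m}q^{-2n/5}\\
s=3,\ m\ge3,\ r\ge5&2\cdot3^{2m^2+3m}q^{-32n/45}\\
s=3,\ m\ge4,\ r=2&2\cdot3^{2m^2+3m}q^{-n/3}\\
s=3,\ m=3,\ r=2&2\cdot664119\,q^{-9}\\
s=3,\ m=2,\ r=5&5\cdot104976\,q^{-7}\\
s=3,\ m=2,\ r=2&2\cdot891\,q^{-3}
\end{array}
\]
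All of these are less than $\frac9{10}$, except for the last when $q=7$.

In that case, at level 1 the group $\bar X\le3^2.SL_2(3)$ acts on 57 points, of which 12 are not generic. Its subgroups of order 4 are cyclic. Since $-1$ is not a square in $\F_7$, each fixes only the isolated fixed point of its involution, and there are at most 9 such points. So some generic $v$ has $|X_v|_2\le2$, and \eqref{levi} gives $a\le2$.

On the other hand, every insoluble subgroup of $Sp_4(3)$ contains $SL_2(5)$ with centre $\langle-1\rangle$, and this lifts to $G$. Its central involution has determinant 1 and trace $\pm1$, so it fixes a 5-space. On any 5-dimensional module for $A_5$ a four-group fixes a nonzero vector. Hence $a\ge3$, a contradiction.
\end{proof}

So $s=2$ and $m\ge2$. We have $q=p$, except that $q=p^2$ in type 0 when $p\equiv3\pmod4$. If $m=2$, then $p\ge7$ and the type is not $+$.

We record a fact about the case $m=2$. Suppose that a linear map $g$ normalizes $E$, has scalar square, and has nonzero trace. For $x\in E$ the commutator $[x,g]$ is inverted by $g$. It is also centralized by $g$, since otherwise $g$ is conjugate to $-g$. So $[x,g]^2=1$ for all $x$. This fails if $g$ induces an involution of $O_4^-(2)$ on a group $E$ of type $-$, and it fails if $g$ induces an involution of $Sp_4(2)'=A_6$. In both cases, therefore, the eigenspaces of $g$ have dimension 2.

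We also use the orbit sizes from \cite{Lie}:
\begin{equation}\label{rank3}
N=\F_7^*\circ2^{1+4}_-.S_5\text{ has orbits of sizes }480,\ 1920\text{ on }(\F_7^4)^\sharp.
\end{equation}

\begin{lem}\label{s2r2}
We have $r\ne2$.
\end{lem}

\begin{proof}
Suppose that $r=2$. The involutions of $E$ fix fewer than $2^{2m+1}q^{n/2}\le q^n$ vectors, so $E$ has a regular orbit. Hence $|E|$ divides $q^n-1$, which means that
\begin{equation}\label{div}
2^{m+2}\mid q^2-1\ \text{ in type }\pm,\qquad 2^{m+2}\mid q-1\ \text{ in type }0.
\end{equation}
By Lemma \ref{basic}(iii), every point of $Y$ is fixed by an involution of $\bar X$, at level 1 in types $+$ and 0, and at level 2 in type $-$.

In type $+$ we have $\bar X\le D_8$, so $q+1\le10$, contrary to \eqref{div}. In type 0 we have $\bar X\le S_4$ if $q=p$, and $\bar X\le S_4\times2$ if $q=p^2$. So $q+1\le18$ or $q+1\le18+10(p+1)$ respectively. With \eqref{div} this gives $m=2$ and $q=17$ or 49.

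In type $-$ we have $\bar X\le2^4.S_5$. This group has at most $15+10\cdot8+15\cdot4=155$ involutions, each fixing at most $2(q+1)$ points. Thus $q^2+1\le310$, so $q\le17$. Let $q=17$. Each of the at most 140 involutions outside $2^4$ centralizes a non-central element of $2^{1+4}_-$. So each of its two eigenspaces contains at least two points fixed by involutions of $2^4$. The involutions therefore fix at most $30\cdot18+280\cdot16=5020$ of the 5220 points, a contradiction. Now \eqref{div} gives $q=7$ and $m=2$. But then $G$ is a normal subgroup of index dividing 6 in the group $N$ of \eqref{rank3}. So $G$ has an orbit of size divisible by 64, contrary to Lemma \ref{basic}(i).

It remains to treat type 0 with $m=2$ and $q=17$ or 49. Here $|E|=(q^4-1)_2$. So if $E_v=1$, then $EG_v$ has odd index in $G$, and $(G_0)_v$ contains a four-group mapping injectively into $A_6$. Its involutions have trace 0, so it fixes just 4 points. There are 30 four-groups in $A_6$, and each has at most $4^2$ lifts to $\bar G$. At most $30(q+1)$ points have $E_v\ne1$. Hence there are at most $1920+30(q+1)$ points in all, which is false.
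\end{proof}

\begin{lem}\label{s2odd}
$G$ is in the last row of Table \ref{ex}, and both groups in that row are $3$-balanced.
\end{lem}

\begin{proof}
Now $r$ is odd, so all elements of order $r$ are linear. An element of $Sp_{2m}(2)$ of order $r$ and parameter $k$ has $2^{2k}$ preimages of order $r$. Also $|Sp_{2m}(2):Sp_{2m-2k}(2)|<2^{4km-2k^2+k}$. So $\bar G$ has fewer than
\begin{equation}\label{number}
2^{4km-2k^2+3k}/\gamma_k
\end{equation}
elements of order $r$ and parameter $k$. Here $\gamma_k$ is the centralizer order $|GU_k(2)|$, $|GU_{k/2}(4)|$ or $|GL_{k/3}(8)|$ for $r=3,5,7$ respectively, and $\gamma_k=1$ for $r\ge11$. By \eqref{codim},
\[
1\le\frac r{r-1}\sum_k\gamma_k^{-1}\,2^{4km-2k^2+3k}\,q^{-\lceil n(1-1/r)(1-2^{-k})\rceil},
\]
where the sum is over the parameters that occur in $Sp_{2m}(2)$. The right side is less than 1 if $m\ge5$ and $q\ge5$, if $m\ge6$ and $q=3$ (where $r\ge5$), and if $m=4$, $r=3$ and $q\ge11$. The tightest cases are $(r,m,q)=(3,5,5)$ and $(3,4,11)$, where it is below $0.69$ and $0.52$. So $m\le4$, and $p\ge5$ by \eqref{p3}.

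Generic vectors exist at level 2. For $q\ge7$ this is because $30(q^2-1)<q^4-1$. For $q=5$, the involutions of $4\circ2^{1+4}$ fix only 240 nonzero vectors. So \eqref{levi} gives $r\le5$. If $q\ge7$, there are also generic vectors at level 1, since at most 6 points of $Y$ are not generic. Then \eqref{levi} excludes $r=5$. Hence $r=3$.

An element of order 3 and parameter $k$ lifts to a tensor product of an identity matrix and $k$ matrices ${\rm diag}(\omega,\omega^2)$, where $\omega^3=1\ne\omega$. Its eigenvalues $1,\omega,\omega^2$ have multiplicities
\[
\tfrac13(n+2\theta),\quad\tfrac13(n-\theta),\quad\tfrac13(n-\theta),\qquad\text{where }\theta=(-1)^k2^{m-k}.
\]

\smallskip\noindent
{\bf Case $m=4$.} Here $q=5$ or 7. The multiplicities are $(0,8,8)$, $(8,4,4)$, $(4,6,6)$, $(6,5,5)$ for $k=1,2,3,4$.

If $q=7$, the type is $\pm$. The 256 quadratic forms belonging to the symplectic form fall into $Sp_8(2)$-orbits of sizes 136 and 120, and an element of parameter $k$ fixes $2^{8-2k}$ of them. So we may multiply \eqref{number} by $2^{8-2k}/120$. The four values of $k$ then account for proportions less than $0.01$, $0.70$, $0.11$ and $0.01$ of the points, a contradiction.

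Let $q=5$. Irreducible $5'$-subgroups of $GL_2(2)$ and $GL_4(2)$ are soluble, so $H$ is primitive on $\bar E$ and has a component. Being a $5'$-group, this component is $L_2(7)$, $L_2(8)$ or $L_2(17)$, and it is absolutely irreducible on $\bar E$. Thus $|H|<5000$. As $\omega\notin K$, the preimages of a subgroup of order 3 in $H$ fix a proportion at most $16\cdot5^{-8}$ of the points. This is too few.

\smallskip\noindent
{\bf Case $m=3$.} Applying \eqref{levi} at level 0, or at level 1 in type $-$, gives $3^a\le3$, or $3^a\le9$ in type $-$. Also $|H|_3\le3^a(q^2-1)_3$ by Lemma \ref{basic}(i). The multiplicities are $(0,4,4)$, $(4,2,2)$, $(2,3,3)$. So for $q\ge11$, the $4^k$ preimages of a subgroup of order 3 in $H$ fix a proportion less than $17q^{-4}$ of the points.

If $H=Sp_6(2)$, then the type is 0 and 27 divides $q^2-1$. So $q\ge53$, and the 8176 subgroups of order 3 are too few. Otherwise $H$ lies in $O_6^-(2)$, $S_8$, $G_2(2)$ or $L_2(8).3$, and has at most 616 subgroups of order 3. As $17\cdot616<11^4$, we have $q=5$ or 7.

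If $q=7$, then $H\ge U_4(2)$, contrary to $|H|_3\le27$. If $q=5$, then 7 divides $|H|$. So the type is not $-$, and $|H|_3\le9$. Thus $H$ is $L_2(7)$, $L_2(7).2$ or $L_2(8)$, with 28 subgroups of order 3. As $\omega\notin K$, these account for a proportion at most $28\cdot16\cdot5^{-4}<1$.

\smallskip\noindent
{\bf Case $m=2$.} Take a generic vector $v$ at level 1. By \eqref{levi}, $a=1$. An element of order 3 in $G_v$ centralizes $T$, so it has parameter 1. Its eigenvalues are therefore $1,1,\lambda,\lambda$ with $\lambda$ of order 3, and its determinant has order 3. As $G_0/ZE$ has no quotient of order 3, it follows that 3 divides $|Z|$.

This element acts nontrivially on $Y$. At most 8 points of $Y$ are fixed by elements of order 3 in $\bar X$, so $q+1\le6+8$. Hence $q=7$ or 13. Lemma \ref{basic}(i) now gives $|G|_3\le9$, so $H$ is $A_5$ or $S_5$. Thus $\bar G$ has 40 subgroups of order 3, each fixing $2(q+1)$ points. So $q^2+1\le80$ and $q=7$.

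Therefore $G$ is the group $N$ of \eqref{rank3} or its subgroup $\F_7^*\circ2^{1+4}_-.A_5$ of index 2. The vector stabilizers in $N$ have orders 24 and 6, so both groups are 3-balanced.
\end{proof}

\subsection{Components}

Now let $M=R_1\cdots R_\ell$ be of kind (Q).

\begin{lem}\label{ell1}
If $\ell=1$, then $G$ is in one of the first five rows of Table \ref{ex}. The groups in the fifth row are $2$-balanced.
\end{lem}

\begin{proof}
Put $R=R_1$. If $n=2$, then $R=SL_2(5)$ and Proposition \ref{dim2} applies. Otherwise we are in one of the cases of Proposition \ref{kp}.

\smallskip\noindent
{\bf Case (a).} Here $G\le\F_p^*\times S_t$. The sums of $t-2$ distinct elements of $\{2,\dots,p\}$ fill an interval of at least $p$ integers. So $V$ contains a vector $v=(1,1,x_3,\dots,x_t)$ with the $x_i$ distinct and different from 1. Then $|G_v|\le2$, whereas a four-group fixes a nonzero vector.

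\smallskip\noindent
{\bf Case (b).} Here $p\ge11$ and $G\le\F_p^*\circ W(E_8)$. Let $v$ be the reduction modulo $p$ of the weight $\lambda=\lambda_4+\lambda_7$, in Bourbaki's numbering. As $(\lambda,\lambda)=60$ is nonzero modulo $p$, we have $G_v\le W(E_8)$. The inner product of $\lambda$ with the highest root is $9<p$. So the stabilizer of $v$ in $W(E_8)$ is that of $\lambda$, a parabolic subgroup of type $2A_2+2A_1$ and order 144. Since $Sp_6(2)$ fixes a root, $G$ is neither 2-balanced nor 3-balanced.

\smallskip\noindent
{\bf Case (c).} We have $\mu_r\le r^a\le c_r$, which leaves the following possibilities.

\emph{$R=A_5$ with $r=2$, or $R=2.A_7$ with $r=3$.} Here $q=11$. An element of order 5 has an eigenvector with eigenvalue different from 1. The stabilizer of the corresponding point has order 5 in the first case. In the second case it contains no $A_5$, because $-1$ lies in the perfect preimage of any $A_5$, and so its order divides 20. Both contradict $a\ge1$.

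\emph{$R=2.A_6$, $q=7$, $r=3$.} If 3 divides $|Z|$, then Lemma \ref{basic}(i) gives $3^a\ge9>c$. Otherwise just 20 subgroups of order 3 fix nonzero vectors, each fixing 48 of the 2400.

\emph{$R=U_3(3)$ or $2.J_2$, with $n=6$, $r=3$ and $q=5$ or $11$ respectively.} The elements of order 3 lie in $R$. Those in class $3A$ fix no nonzero vector, and those in $3B$ fix a 2-space. But $336(5^2-1)<5^6-1$ and $8400(11^2-1)<11^6-1$.

\emph{$R=Sp_4(3)$, $q=7$, $r=2$.} Then $G=R$ or $3\times R$. The latter has orbits of sizes 240 and 2160 on $V^\sharp$ \cite{Lie}, with stabilizers of orders 648 and 72. So both groups are 2-balanced, with $2^a=8$.
\end{proof}

\begin{lem}\label{ell2}
We have $\ell=1$.
\end{lem}

\begin{proof}
Suppose that $\ell\ge2$. Then $V=V_1\otimes\cdots\otimes V_\ell$ over $K$, where $G$ permutes the factors and each $V_i$ is an irreducible $\F_pR_i$-module. Let $\delta=\dim_KV_i$, and let $G_1$ be the group induced on $V_1$, including the scalars.

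Put $Y=V_1\otimes V_2\otimes w$, where $w$ is a nonzero simple tensor in the remaining factors, and let $X=G_Y^Y$. The tensors of rank 2 in $Y$ are anchored. A subgroup $X_0$ of index at most 2 in $X$ preserves both $V_1$ and $V_2$.

\smallskip\noindent
{\bf Case $r$ odd.} The exception in Proposition \ref{tensor}(ii) cannot occur here, since $\delta\ge3$ if $q=5$. By that proposition and Lemma \ref{basic}(iii), $X$ is $r$-semiregular. So $R_1R_2$ has no non-cyclic abelian $r$-subgroup, and $r$ does not divide $|R_1/Z(R_1)|$. Hence $r\ge5$, or $R_1/Z(R_1)$ is a Suzuki group and $\delta\ge14$.

If $\ell<r$, then the normal subgroup fixing all the factors has index coprime to $r$, and it contradicts Proposition \ref{tensor}(ii). Thus $\ell\ge5$, or $\ell\ge3$ and $\delta\ge14$.

A linear element of order $r$ has eigenspaces of codimension at least $\delta^{\ell-1}$. This is clear if it fixes every factor. Otherwise it follows because its character value has modulus at most $n\delta^{1-r}$. Non-linear elements fix no more points than this bound allows. Therefore
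\[
q^{\delta^{\ell-1}}\le2|\bar G|\le2\cdot\ell!\,|\bar G_1|^\ell.
\]
Now $|\bar G_1|\le q^{2\delta}/(q-1)$ by Proposition \ref{base}, and $|\bar G_1|\le120<q^2$ if $\delta=2$. So the inequality fails.

\smallskip\noindent
{\bf Case $r=2$.} Suppose first that some $u\in V_1$ has stabilizer of odd order in $G_1$. We compare with $\ell!$, as in \cite{LPS}. A 2-group fixing the tensor product of the images of $u$ in the $V_i$ acts faithfully on the set of factors. So $2^a$ divides $\ell!$. But $M$ has a subgroup of order $2^\ell$ fixing a nonzero vector if $R_1$ has a non-scalar involution. Otherwise each $R_i$ contains $Q_8$, and $M$ has such a subgroup of order $4^{\lfloor\ell/2\rfloor}$. Neither number divides $\ell!$.

So there is no such $u$. If $\delta\ge3$, then Proposition \ref{kp} applies to $G_1$, and $p\ge5$. The first three rows of Table \ref{kptab} are excluded, the first by the eigenvector used in Lemma \ref{ell1}. So $R_1R_2$ has a subgroup of order 16 fixing a nonzero vector of $Y$. But Proposition \ref{tensor}(i) gives an anchored $v$ with $|X_v|_2\le4$, contrary to Lemma \ref{basic}(iii).

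Hence $\delta=2$ and $R_i=SL_2(5)$. Also $q\ge29$, because point stabilizers have odd order for $q=11,19$. The linear involutions of $\bar X_0$ fix at most $15^2\cdot2(q+1)$ points of rank 2. If $q=p^2$, the non-linear ones fix at most $10^2(p^3-p)$ more. The total is less than $q^3-q$, so some anchored $v$ has $|X_v|_2\le2$. Since a four-group in $R_1R_2$ fixes a nonzero vector of $Y$, this is again a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{main}. By Lemmas \ref{sodd}--\ref{ell2}, every group satisfying (H) is in Table \ref{ex}. In particular, none has $p=5$. So Lemmas \ref{redodd} and \ref{redeven}, with Proposition \ref{dim2}, show that an insoluble primitive $p'$-group which is $r$-balanced but not $r$-semiregular is in the table.

Conversely, the groups in the table are $r$-balanced by Proposition \ref{dim2} and Lemmas \ref{s2odd} and \ref{ell1}. They are primitive, since each has an irreducible perfect subgroup with no proper subgroup of index at most 4. \qed

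\section{Proofs of Corollary \ref{divides} and Proposition \ref{wreath}}\label{last}

Let $G$ be as in Corollary \ref{divides}, and suppose that a prime $r$ divides $|G|$ but divides no orbit size. Then $G$ is $r$-balanced with $|G_v|_r=|G|_r>1$, so it is in Table \ref{ex}. But $|G_v|_r<|G|_r$ in every row of the table. This proves the corollary.

For Proposition \ref{wreath}, let $p>2r$ be a prime with $p\not\equiv1\pmod r$. There are infinitely many of these. The monomial group $\F_p^*\wr S_{2r-1}$ is an insoluble irreducible $p'$-subgroup of $GL_{2r-1}(p)$, and its order is divisible by $r$. Its orbits have sizes $\binom{2r-1}{j}(p-1)^j$, which are coprime to $r$ by Lucas's theorem. This is the coprime form of the construction in \cite{GLPST}. \qed

\end{document}
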